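# A short proof of the reduction theorem for Poisson–Nijenhuis Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nicola, Marrero and Padrón proved that, under regularity hypotheses, a Poisson–Nijenhuis Lie algebroid reduces to a symplectic-Nijenhuis Lie algebroid with invertible Nijenhuis tensor. We derive their theorem from three short, independent lemmas. The quotient bundle is obtained by differentiating the leaf projection at the zero section, and the reduced structure is obtained by descending two closed 2-forms. We also show that three of the five original hypotheses, and half of a fourth, can be dropped.

## 1. The theorem

Let $\tau:A\to M$ be a Lie algebroid with anchor $\rho$ and differential $d$. A *form* on $A$ is a section of $\wedge^\bullet A^*$. For $P\in\Gamma(\wedge^2A)$ and a bundle endomorphism $N$ of $A$, put $P^\sharp\alpha=i_\alpha P$ and

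$$[\alpha,\beta]_P=\mathcal L_{P^\sharp\alpha}\beta-\mathcal L_{P^\sharp\beta}\alpha-d\big(P(\alpha,\beta)\big),$$

$$\mathcal T_N(X,Y)=[NX,NY]-N[NX,Y]-N[X,NY]+N^2[X,Y].$$

If $NP^\sharp=P^\sharp N^*$, this map defines a bivector $NP$, and we put

$$C(P,N)(\alpha,\beta)=[\alpha,\beta]_{NP}-[N^*\alpha,\beta]_P-[\alpha,N^*\beta]_P+N^*[\alpha,\beta]_P .$$

The pair $(P,N)$ is *Poisson–Nijenhuis* if

$$[P,P]=0,\qquad \mathcal T_N=0,\qquad NP^\sharp=P^\sharp N^*,\qquad C(P,N)=0.$$

If moreover $P^\sharp=-(\omega^\flat)^{-1}$ for a symplectic (closed, nondegenerate) 2-form $\omega$, then $(\omega,N)$ is *symplectic-Nijenhuis*.

Write $\hat\alpha$ for a 1-form $\alpha$ regarded as a function on $A$. The vertical and complete lifts of $X\in\Gamma(A)$ are the vector fields $X^v$ and $X^c$ on $A$ that project to $0$ and $\rho(X)$, respectively, and satisfy

$$X^v\hat\alpha=\alpha(X)\circ\tau,\qquad X^c\hat\alpha=\widehat{\mathcal L_X\alpha}. \tag{1}$$

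A Lie subalgebroid $B\to M$ defines the generalized foliation $\rho(B)$ on $M$ and the generalized foliation

$$\mathcal F^B_a=\{X^c(a)+Y^v(a):X,Y\in\Gamma(B)\}$$

on $A$. A foliation is *regular* if it has constant rank and its leaf space is a manifold for which the projection is a submersion.

The *Riesz index* of $N$ at $x$ is the least $k\geq1$ with $\ker N_x^k=\ker N_x^{k+1}$.

**Theorem** (De Nicola–Marrero–Padrón [DMP]). *Let $(A,P,N)$ be a Poisson–Nijenhuis Lie algebroid and $L$ a leaf of $D=\rho(P^\sharp A^*)$. Assume:*

* **(H1)** *$P$ has constant rank along the leaves of $D$.*

**(A)** *Then $A_L=P^\sharp(A^*)|_L$ is a symplectic-Nijenhuis Lie algebroid, with $\Omega_L(P^\sharp\alpha,P^\sharp\beta)=P(\alpha,\beta)$ and $N_L=N|_{A_L}$.*

*Assume in addition:*

* **(H2)** *$N_L$ has constant Riesz index $k$;*
* **(H3)** *$B=\ker N_L^k$ has constant rank;*
* **(H4)** *the foliations $\rho(B)$ on $L$ and $\mathcal F^B$ on $A_L$ are regular;*
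* **(H5)** *if $a,a'\in (A_L)_x$ lie in the same leaf of $\mathcal F^B$, then $a-a'\in B_x$.*

**(B)** *Then $\widetilde A=A_L/\mathcal F^B\to\widetilde L=L/\rho(B)$ is a Lie algebroid with a symplectic-Nijenhuis structure $(\widetilde\Omega,\widetilde N)$, and $\widetilde N$ is invertible. The projection $\Pi:A_L\to\widetilde A$ is a Lie algebroid epimorphism. It satisfies, fibrewise,*

$$\widetilde N\,\Pi=\Pi N_L,\qquad \widetilde P^\sharp=\Pi P_L^\sharp\Pi^*, \tag{2}$$

*where $P_L$ and $\widetilde P$ are the Poisson structures of $\Omega_L$ and $\widetilde\Omega$.*

### Previous work

The case $A=TM$ is due to Magri and Morosi [MM]. The only proof of the general theorem that I know is the original one, which passes through eighteen intermediate results in [DMP, §§3–6]. It develops projectability criteria for sections, bivectors and endomorphisms. It constructs the quotient using flows of complete lifts and a criterion for Lie algebroid epimorphisms. It then verifies projectability, using the compatibility of $P$ with the powers of $N$.

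Related results are available for parts of the argument. Quotients of Lie algebroids are constructed from flat partial connections with trivial holonomy in [JO, ZZ]; see also [CO]. Leaves and quotients of Dirac–Nijenhuis structures on manifolds are treated in [BDN, AAFM].

### What is new

1. We prove the whole theorem from three elementary lemmas (§§2–5). The proof needs no flows, connections, holonomy, Poisson–Nijenhuis hierarchy, or projectability criteria for $P$ and $N$. It uses no result of [DMP] and no quotient theorem for Lie algebroids.

2. The proof uses neither (H2) nor (H5). Without (H2), take for $k$ any upper bound for the Riesz indices, such as $1+\operatorname{rk}A_L$. Condition (H5) becomes a consequence.

3. A separate complement (§6) shows that (H1) always holds and that regularity of $\mathcal F^B$ implies regularity of $\rho(B)$. Thus **(A) holds unconditionally, and (B) holds whenever $B$ has constant rank and $\mathcal F^B$ is regular.**

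The individual techniques have precedents. The description of compatibility by closed 2-forms goes back to [MM]; see [KR] for Lie algebroids and [BDN] for leaves. Lemma 2 is a coordinate-free form of the splitting argument of Turiel [T]; see also [BKM]. The polynomial notation in its proof is that of Bogoyavlenskij [Bo]. The idea of recovering a linear structure by differentiating dilations at zero is taken from Grabowski and Rotkiewicz [GR].

### Standard facts used

Besides Cartan calculus and the Koszul formula for $d$, the proof uses the following foundational facts.

* Lie algebroid structures on a vector bundle correspond to square-zero derivations of degree one of its algebra of forms [V]. A bundle map is a morphism when pullback commutes with $d$. Sections related by a morphism have related brackets [M].

* The inverse of a symplectic form is Poisson. If $P$ is Poisson, then $(A^*,[\ ,\ ]_P,\rho P^\sharp)$ is a Lie algebroid [MX], and
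$$P^\sharp[\alpha,\beta]_P=[P^\sharp\alpha,P^\sharp\beta]. \tag{3}$$
The leaves of $D$ are its orbits. They are connected immersed submanifolds with $TL=D|_L$ [S].

## 2. Compatibility as closedness

**Lemma 1.** *Let $P$ be Poisson and let $N$ be any endomorphism with $NP^\sharp=P^\sharp N^*$. Let $L\subset M$ be an immersed submanifold with $D|_L\subset TL$, along which $P$ has constant rank. Then $A_L=P^\sharp(A^*)|_L$ is a Lie subalgebroid preserved by $N$. The formulas*

$$\omega_0(P^\sharp\alpha,P^\sharp\beta)=P(\alpha,\beta),\qquad \omega_1=\omega_0(N\,\cdot\,,\cdot)$$

*define 2-forms on $A_L$, and $\omega_0$ is symplectic. If $I:A_L\to A$ is the inclusion, $X=P^\sharp\alpha$ and $Y=P^\sharp\beta$, then*

$$I^*\big(C(P,N)(\alpha,\beta)\big)=i_Yi_X\,d\omega_1 . \tag{4}$$

*Proof.* By the rank assumption, $A_L$ is a subbundle of $A|_L$, and each of its sections is locally the restriction of some $P^\sharp\alpha$. If $Z\in\Gamma(A)$ vanishes on an open subset of $L$, so does $[P^\sharp\alpha,Z]$. Indeed, expand $Z$ in a frame and use the Leibniz rule and the tangency of $\rho(P^\sharp\alpha)$ to $L$. Hence, by (3), the bracket restricts to $A_L$. The relation $NP^\sharp=P^\sharp N^*$ shows that $N$ preserves $A_L$.

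Since $P(\alpha,\beta)=\beta(X)=-\alpha(Y)$, the form $\omega_0$ is well defined and nondegenerate. Since $P(N^*\alpha,\beta)=P(\alpha,N^*\beta)$, the operator $N$ is self-adjoint for $\omega_0$, so $\omega_1$ is skew. Moreover,

$$I^*N^*\alpha=-i_X\omega_1 . \tag{5}$$

Cartan's formula gives, for any bivector $R$,

$$[\alpha,\beta]_R=i_{R^\sharp\alpha}d\beta-i_{R^\sharp\beta}d\alpha+d\big(R(\alpha,\beta)\big).$$

Substitute this in the first three terms of $C(P,N)$. The terms containing $d\alpha$ and $d\beta$ cancel, leaving

$$C(P,N)(\alpha,\beta)=i_Y\,dN^*\alpha-i_X\,dN^*\beta-d\big(P(N^*\alpha,\beta)\big)+N^*[\alpha,\beta]_P .$$

By (3) and (5), the pullback of this expression to $A_L$ is

$$-i_Y\,d\,i_X\omega_1+i_X\,d\,i_Y\omega_1-d\big(\omega_1(X,Y)\big)-i_{[X,Y]}\omega_1 .$$

This equals $i_Yi_Xd\omega_1$, because $i_{[X,Y]}=\mathcal L_Xi_Y-i_Y\mathcal L_X$ and $\mathcal L_X=i_Xd+d\,i_X$. So (4) holds.

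Finally, apply (4) with $N=\mathrm{id}$. Since $C(P,\mathrm{id})=0$, it gives $d\omega_0=0$. ∎

## 3. Splitting closed forms

**Lemma 2.** *Let $N$ be an endomorphism of a Lie algebroid $A$ with $\mathcal T_N=0$. Let $k$ be an upper bound for its Riesz indices, and suppose that $B=\ker N^k$ has constant rank. Put $E=\operatorname{im}N^k$.*

1. *$A=B\oplus E$, both summands are $N$-invariant Lie subalgebroids, and $N|_E$ is invertible.*

2. *Let $Q$ be the projection onto $E$ along $B$. If $\sigma$ is a closed 2-form for which $N$ is self-adjoint, then $\sigma(B,E)=0$ and $\sigma^E=\sigma(Q\,\cdot\,,Q\,\cdot)$ is closed.*

*Proof.* 1. The invariant decomposition and the invertibility of $N|_E$ are Fitting's lemma, applied in each fibre.

On $\mathbb R$-bilinear maps $\mu:\Gamma(A)\times\Gamma(A)\to\Gamma(A)$, consider the commuting operators

$$u\mu=\mu(N\,\cdot\,,\cdot),\qquad v\mu=\mu(\cdot\,,N\,\cdot),\qquad w\mu=N\circ\mu .$$

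Then $\mathcal T_{N^j}=(u^j-w^j)(v^j-w^j)[\ ,\ ]$. This polynomial is divisible by $(u-w)(v-w)$, so $\mathcal T_{N^k}=0$.

The equation $\mathcal T_{N^k}(X,Y)=0$ shows that $[N^kX,N^kY]\in\Gamma(E)$. For $X,Y\in\Gamma(B)$ it reads $N^{2k}[X,Y]=0$, so $[X,Y]\in\Gamma(B)$.

2\. For $b\in B$ we have $\sigma(b,N^ka)=\sigma(N^kb,a)=0$. Thus $\sigma=\sigma^B+\sigma^E$, where $\sigma^E$ vanishes if an argument lies in $B$, and $\sigma^B$ vanishes if an argument lies in $E$.

Evaluate $d\sigma^E$ on three sections, each belonging to $B$ or to $E$. Two of them belong to the same summand. If that summand is $B$, every term in the Koszul formula vanishes, since $B$ is a subalgebroid. If it is $E$, the same argument applies to $d\sigma^B=-d\sigma^E$. ∎

## 4. The quotient

Given a Lie subalgebroid $B\to M$ of $A\to M$, call a form $\sigma$ *basic* if $i_X\sigma=0$ and $\mathcal L_X\sigma=0$ for all $X\in\Gamma(B)$. By Cartan's formula, the basic forms are stable under $d$.

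**Lemma 3.** *Suppose that $\rho(B)$ and $\mathcal F=\mathcal F^B$ are regular, with leaf projections $\pi:M\to\widetilde M$ and $\Pi:A\to\widetilde A$. Then $\widetilde A$ is a Lie algebroid over $\widetilde M$, and $\Pi$ is a fibrewise surjective morphism over $\pi$ with kernel $B$. Pullback by $\Pi$ is a bijection from the forms on $\widetilde A$ to the basic forms.*

*Proof.* **The vector bundle.** In a local trivialization with points $(x,y)$, the lifts are

$$X^v=(0,X(x)),\qquad X^c=\big(\rho(X)(x),\,m_X(x)y\big)$$

for some matrix $m_X(x)$. We read off three facts:

* (a) $T\tau$ maps $\mathcal F$ into $\rho(B)$;
* (b) $\mathcal F_{0_x}=\rho(B_x)\oplus B_x$ inside $T_{0_x}A=T_xM\oplus A_x$;
* (c) every dilation $a\mapsto ta$, $t\in\mathbb R$, maps $\mathcal F$ into $\mathcal F$, and hence leaves into leaves.

By (a) and (b), the projection $\tau$ and the zero section $z$ descend to smooth maps $\tilde\tau:\widetilde A\to\widetilde M$ and $\tilde z:\widetilde M\to\widetilde A$, with $\tilde\tau\tilde z=\mathrm{id}$. The spaces $V_s=\ker T_{\tilde z(s)}\tilde\tau$ therefore form a vector bundle $V\to\widetilde M$, and $T_{\tilde z(s)}\widetilde A=T_s\widetilde M\oplus V_s$.

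Since $\Pi z=\tilde z\pi$ and $\tilde\tau\Pi=\pi\tau$, the derivative of $\Pi$ respects these splittings:

$$T_{0_x}\Pi=T_x\pi\oplus\Psi_x,\qquad\text{where}\quad \Psi:A\to V,\quad \Psi(a)=\frac{d}{dt}\Big|_{t=0}\Pi(ta).$$

The map $T_{0_x}\Pi$ is onto, and its kernel is given by (b). Hence $\Psi$ is a fibrewise surjective vector bundle map over $\pi$ with kernel $B$. In particular, it is a surjective submersion.

Each fibre of $\Psi$ is an affine bundle, modelled on $B$, over a leaf of $\rho(B)$. It is therefore connected, and by (b) its dimension is

$$\operatorname{rk}\rho(B)+\operatorname{rk}B=\operatorname{rk}\mathcal F.$$

By (c), $\Psi$ is constant on the leaves of $\mathcal F$. These leaves thus partition each fibre of $\Psi$ into open subsets, so each fibre is a single leaf.

The surjective submersions $\Pi$ and $\Psi$ have the same fibres, and so they induce a diffeomorphism $\widetilde A\cong V$. We use it to make $\widetilde A$ a vector bundle, with $\Pi=\Psi$.

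**The differential.** Pull back a frame of $\widetilde A^*$ over an open set $W$. This gives a frame $\alpha^1,\dots,\alpha^r$ of the annihilator of $B$ over $\pi^{-1}(W)$. The functions $\hat\alpha^i$ factor through $\Pi$, so the $\alpha^i$ are basic by (1).

A form $\sigma$ over $\pi^{-1}(W)$ is killed by all $i_X$, $X\in\Gamma(B)$, exactly when $\sigma=\sum_Jg_J\alpha^J$, where the $\alpha^J$ are the increasing wedge products of the $\alpha^i$. In that case

$$\mathcal L_X\sigma=\sum_J\rho(X)(g_J)\,\alpha^J .$$

So $\sigma$ is basic exactly when all the $g_J$ factor through $\pi$, that is, when $\sigma$ is a pullback. Since $\Pi^*$ is injective, local preimages glue.

Thus $\Pi^*$ identifies the forms on $\widetilde A$ with the basic forms. The restriction of $d$ to these forms makes $\widetilde A$ a Lie algebroid and $\Pi$ a morphism. ∎

Since $\Pi$ is fibrewise linear with kernel $B$, the lemma also shows that (H5) follows from (H4).

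## 5. Proof of the theorem

**(A)** By Lemma 1, $A_L$ is a Lie algebroid and $\Omega_L=\omega_0$ is symplectic. The torsion of $N_L$ is the restriction of $\mathcal T_N$, so it vanishes. By (4), $\omega_1$ is closed. The following criterion therefore gives (A).

> $(*)$ If $\omega$ is symplectic, $\mathcal T_K=0$, and $\omega(K\,\cdot\,,\cdot)$ is a closed 2-form, then $(\omega,K)$ is symplectic-Nijenhuis.

To prove $(*)$, let $R$ be the Poisson structure of $\omega$. Skewness of $\omega(K\,\cdot\,,\cdot)$ means that $KR^\sharp=R^\sharp K^*$. Apply Lemma 1 to $(R,K)$, taking the whole base as the submanifold. Then $I$ is the identity, and (4) gives $C(R,K)=0$.

**(B)** Lemma 2 gives a splitting $A_L=B\oplus E$ into subalgebroids. Lemma 3 gives the Lie algebroid $\widetilde A$ and the epimorphism $\Pi$. Since $\ker\Pi=B$, we have isomorphisms

$$\Pi:E_x\longrightarrow\widetilde A_{\pi(x)}. \tag{6}$$

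The operator $N_L$ is self-adjoint for both $\omega_0$ and $\omega_1$. By Lemma 2, the forms $\omega_0^E$ and $\omega_1^E$ are closed. They are killed by contraction with $B$, so they are basic by Cartan's formula. By Lemma 3, there are closed 2-forms $\widetilde\omega_0,\widetilde\omega_1$ on $\widetilde A$ with

$$\Pi^*\widetilde\omega_j=\omega_j^E\qquad(j=0,1).$$

Under (6), $\widetilde\omega_j$ corresponds to $\omega_j|_{E_x}$. The splitting is $\omega_0$-orthogonal, so $\omega_0|_E$ is nondegenerate. Hence $\widetilde\Omega=\widetilde\omega_0$ is symplectic. Define $\widetilde N$ by

$$\widetilde\omega_1=\widetilde\omega_0(\widetilde N\,\cdot\,,\cdot).$$

Under (6), $\widetilde N$ corresponds to $N_L|_{E_x}$, so it is invertible. It also follows that $\widetilde N\Pi=\Pi N_L$ on $E$, and both sides vanish on $B$.

Any sections $\widetilde X,\widetilde Y$ of $\widetilde A$ lift through (6) to sections $X,Y$ of $E$. Since $\Pi$ is a morphism intertwining $N_L$ and $\widetilde N$,

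$$\mathcal T_{\widetilde N}(\widetilde X,\widetilde Y)\circ\pi=\Pi\circ\mathcal T_{N_L}(X,Y)=0.$$

By $(*)$, the pair $(\widetilde\Omega,\widetilde N)$ is symplectic-Nijenhuis.

It remains to check the second identity in (2). For $\xi\in\widetilde A^*_{\pi(x)}$, the vector $a=P_L^\sharp\Pi_x^*\xi$ is $\omega_0$-orthogonal to $B_x$, so it lies in $E_x$. For every $e\in E_x$,

$$\widetilde\omega_0(\Pi a,\Pi e)=\omega_0(a,e)=-\xi(\Pi e).$$

Hence $\Pi a=\widetilde P^\sharp\xi$. ∎

The requirement that $\Pi$ be an epimorphism satisfying (2) determines the reduced structure. It is therefore the same structure as in [DMP].

## 6. Complement: the remaining hypotheses

This section is not needed for the theorem as stated.

**Proposition.**

1. *Hypothesis (H1) holds for every Poisson structure on a Lie algebroid.*
2. *In (H4), regularity of $\mathcal F^B$ implies regularity of $\rho(B)$.*

*Proof.* 1. Fix $\alpha\in\Gamma(A^*)$ and put $X=P^\sharp\alpha$. In a local frame $(e_i)$ with dual frame $(e^i)$, write

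$$P^\sharp e^j=\sum_ip_{ji}e_i,\qquad [X,e_i]=\sum_la_{il}e_l,\qquad [\alpha,e^j]_P=\sum_lc_{jl}e^l .$$

Along an integral curve of $\rho(X)$, equation (3) with $\beta=e^j$ reads $\dot p=cp-pa$. Therefore $p(t)=G(t)\,p(0)\,H(t)$, where $G$ and $H$ are the invertible solutions of

$$\dot G=cG,\qquad \dot H=-Ha,\qquad G(0)=H(0)=1.$$

So the rank of $P$ is constant along the curve. Any two points of a leaf are joined by a finite chain of such curves.

2\. Facts (a)–(c) in the proof of Lemma 3 require no regularity. By (c) with $t=0$, the map $z\tau$ descends to a smooth idempotent map $r$ of the connected manifold $\widetilde A$. The image $S$ of a smooth idempotent map of a connected manifold is an embedded submanifold [KMS, §1]. Since $r|_S=\mathrm{id}$, the map $r:\widetilde A\to S$ is a submersion at the points of $S$.

Put $q=\Pi z:L\to S$. The identity $q\tau=r\Pi$ shows that $q$ is surjective. Differentiating it along the zero section shows that $q$ is a submersion. By (b), $\ker Tq=\rho(B)$. The fibres $q^{-1}(s)=\tau(\Pi^{-1}(s))$ are connected, so they are the leaves of $\rho(B)$. ∎

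Regularity of $\mathcal F^B$ does not follow from the other hypotheses (H1)–(H3) and regularity of $\rho(B)$. For example, take the Lie algebra with basis $e_1,\dots,e_4$ and nonzero brackets $[e_1,e_3]=e_3$, $[e_1,e_4]=-e_4$, viewed as a Lie algebroid over a point. Let $\omega=e^1\wedge e^2+e^3\wedge e^4$, and let $N$ be the projection onto $\langle e_3,e_4\rangle$ along $B=\langle e_1,e_2\rangle$. By $(*)$, this pair is symplectic-Nijenhuis. However, $\mathcal F^B_a=B+[B,a]$ has dimension $2$ at $a=0$ and dimension $3$ at $a=e_3$.
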